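\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\Zl}{\mathbb Z_\ell}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Dbar}{\overline D}
\newcommand{\et}{\mathrm{\acute et}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Monodromy of divisors by moving a node]{Monodromy of divisors
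in moduli spaces of curves by moving a node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luo and Watanabe proved that, in characteristic $p>0$ and genus
$g\geq3$, a family of curves dominating a divisor in moduli has Zariski
dense $\ell$-adic monodromy in $\Sp_{2g}$ for all $\ell\neq p$. We give
a short proof of their theorem, including the cases with markings and
level structure. The closure of every divisor contains a family of nodal
curves obtained by gluing a varying pair of points on one fixed curve of
genus $g-1$. This family places a Heisenberg group inside the algebraic
monodromy group, and semisimplicity then forces the whole symplectic
group. The simplicity of the geometric generic Jacobian, which was a
main step of the original proof, becomes a corollary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
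\label{sec:introduction}

Can a divisor in the moduli space of curves have a smaller algebraic
monodromy group than the whole space? In genus two it can, because there
are divisors along which the Jacobian splits up to isogeny. In genus at
least three, Hain showed that over $\C$ it cannot \cite[Thm.~1]{Hain}.
In characteristic $p$, Achter and Pries treated the components of the
$p$-rank strata \cite[Thm.~4.5]{AP}, and Luo and Watanabe recently
settled the question for all divisors \cite[Thm.~6.5]{LW}. The purpose
of this paper is to give a simpler proof of the latter theorem.

Fix an algebraically closed field $k$ of characteristic $p>0$, a prime
$\ell\neq p$, and integers $g\geq3$ and $n\geq0$. We denote by
$\cM_{g,n}$ the stack of smooth $n$-pointed curves of genus $g$ over
$k$. For $m\geq3$ prime to $p$, we denote by $\cM_{g,n}[m]$ its cover
classifying full symplectic level-$m$ structures. Divisors in these
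spaces are taken to be reduced and irreducible, and varieties are
integral.

\medskip
\noindent\textbf{Theorem~\ref{thm:main} (Symplectic monodromy).}
\emph{Let $\cM$ be $\cM_{g,n}$, $\cM_{g,n}[m]$, or a connected finite
\'etale cover of $\cM_{g,n}[m]$. Suppose that a smooth $k$-variety $E$
maps dominantly to a divisor in $\cM$, and let $X_{\bar e}$ be the curve
over a geometric point $\bar e$ of $E$. Then $\pi_1(E,\bar e)$ has
Zariski dense image in
$\Sp\bigl(H^1_{\et}(X_{\bar e},\Ql(1))\bigr)$.}
\medskip

We also recover \cite[Thm.~4.12 and Cor.~6.1]{LW}.

\medskip
\noindent\textbf{Corollary~\ref{cor:simple} (Geometric simplicity).}
\emph{The geometric generic Jacobian of a divisor in $\cM_g$ is simple,
and its endomorphism ring is $\Z$.}
\medskip

The argument of \cite{LW} takes these statements in the opposite order.
Simplicity comes from a Kodaira--Spencer calculation if the divisor
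meets the ordinary locus, and from results on $p$-rank strata if it does
not. A degeneration of toric rank one is then found using the
Faltings--Chai compactifications, the extended Torelli map, and
Moriwaki's description of the Picard group. Finally, inertia provides a
transvection, and the Tate conjecture for endomorphisms, proved by
Zarhin and Mori, provides irreducibility.

We keep from \cite{LW} the use of Moriwaki's theorem to reach curves of
toric rank one, but we follow the monodromy \emph{along} the boundary.
In Section~\ref{sec:degenerations} we show that the closure of any
divisor contains a family of curves
\[
 C/\bigl(x(s)\sim y(s)\bigr),\qquad s\in S,
\]
where $C$ is a fixed curve of genus $g-1$ and
$x^*-y^*\colon H^1(C)\to H^1(S)$ is injective. In
Section~\ref{sec:gluing-monodromy} we observe that the monodromy of this
family is given by the map $x^*-y^*$. In Section~\ref{sec:proof} we
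deduce that the algebraic monodromy group of the divisor contains a
Heisenberg group of dimension $2g-1$. The center of this group consists
of transvections, and its action on cohomology is indecomposable, so one
family does the work of both halves of the earlier proof.

Apart from the foundations of stable curves and \'etale cohomology, we
use three theorems: Moriwaki's theorem, the connectedness of level
covers, and the semisimplicity of geometric monodromy. The first two are
also used in \cite{LW}, as is the arithmetic form of the third. We need
no Kodaira--Spencer calculation, $p$-rank stratification,
compactification of the moduli of abelian varieties, N\'eron model, or
Tate conjecture. The primes $p=2$ and $\ell=2$ require no special care.

Degenerating to a nodal curve and varying the extension class $x-y$ of
its generalized Jacobian is a method of Bardelli and Pirola \cite{BP}.
The work closest to Section~\ref{sec:degenerations} is that of Marcucci,
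Naranjo, and Pirola \cite[\S\S4--5]{MNP} on isogenies between complex
Jacobians of genus at least five. They locate boundary points of a
divisor by means of its class, and they distinguish whether or not a
boundary component dominates $\cM_{g-1}$; our two cases are parallel to
these. The class $x-y$ also appears in Urbanik and Yang's work on split
Jacobians in positive characteristic \cite{UY}.

\section{Stable curves and monodromy}
\label{sec:preliminaries}

This section fixes notation and states the results that we quote. We
trivialize $\Zl(1)$ over $k$ and write $H^1(X)=H^1_{\et}(X,\Ql)$. The
absolute Galois group of a field $K$ is denoted by $G_K$. If $S$ is a
normal variety, then $G_{k(S)}\to\pi_1(S)$ is surjective. In particular,
restriction from $S$ to a dense open subset is injective on $H^1$.

\subsection{Divisor classes}
\label{subsec:classes}

For $h\geq2$, the stack $\Mbar_h$ of stable curves of genus $h$ over $k$
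is smooth, proper and irreducible, and its boundary has normal crossings
\cite[Thm.~5.2]{DM}. The boundary component $\Delta_0$ consists of the
curves with a nonseparating node, called a node of type $0$. For
$1\leq i\leq h/2$, the component $\Delta_i$ consists of the curves with a
node of type $i$, that is, a node separating the curve into parts of
genera $i$ and $h-i$. The curves with at least two nodes form a locus of
codimension two. We write line bundles additively, with $\lambda$ the
determinant of the Hodge bundle and $\delta_i=\cO(\Delta_i)$.

We use two standard gluing formulas \cite{Knudsen}; see also
\cite[Ch.~XIII]{ACG}. Suppose that a family of stable curves over $T$ is
obtained from a family of nodal, possibly disconnected, curves
$\varphi\colon Y\to T$ by gluing disjoint sections $x,y$ of the smooth
locus. Then
\begin{equation}
\label{eq:lambda}
 \lambda|_T=\det\varphi_*\omega_{Y/T}.
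\end{equation}
If the new node has type $i$ and no fiber has a second node of that
type, then
\begin{equation}
\label{eq:delta}
 \delta_i|_T=-x^*\omega_{Y/T}-y^*\omega_{Y/T}.
\end{equation}

Moriwaki proved that, over any algebraically closed field, the rational
Picard group of the coarse space of $\Mbar_g$ is generated by the Hodge
class and the boundary classes \cite[Thm.~5.1]{Moriwaki}. The coarse
space has finite quotient singularities and so is $\Q$-factorial.
Pulling back to the stack and clearing denominators gives the following
form of his result.

\begin{theorem}[Moriwaki]
\label{thm:moriwaki}
Let $\Dbar$ be the closure in $\Mbar_g$ of a divisor $D\subset\cM_g$.
There are integers $N\geq1$, $a$, and $b_i$ such that
\begin{equation}
\label{eq:class}
 \cO(N\Dbar)\cong a\lambda-\sum_{0\leq i\leq g/2}b_i\delta_i.
\end{equation}
\end{theorem}

The next fact is well known. The test curves used here and in
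Lemma~\ref{lem:b-zero} are the classical ones \cite[Ch.~3]{HM}.

\begin{lemma}
\label{lem:independent}
Let $h\geq2$. If $a\lambda\cong c\delta_0$ on $\Mbar_h$, then $a=0$.
\end{lemma}

\begin{proof}
Take a smooth curve $T$ of genus $h-1$ and a point $q\in T(k)$. Blow up
$T\times T$ at $(q,q)$, and glue the strict transforms of the diagonal
and of $T\times\{q\}$. These sections have self-intersections $3-2h$ and
$-1$. By \eqref{eq:lambda} and \eqref{eq:delta}, the resulting family
over $T$ has $\deg\lambda=0$ and $\deg\delta_0=2-2h\neq0$. Hence $c=0$.
Since $\lambda$ is not torsion \cite[Prop.~4.1]{Moriwaki}, also $a=0$.
\end{proof}

\subsection{Monodromy at a point of the moduli stack}
\label{subsec:points}

Let $X$ be a smooth curve of genus $h\geq2$ over a field $K$ finitely
generated over $k$. We say that $X/K$ has \emph{full monodromy} if $G_K$
has Zariski dense image in $\Sp(H^1(X_{\bar K}))$.

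If $L/K$ is finitely generated, separable or not, then the image of
$G_L\to G_K$ is open: it is the subgroup corresponding to the separable
closure of $K$ in $L$, which is finite over $K$. As the symplectic group
is connected, $X/K$ has full monodromy if and only if $X_L/L$ does. Two
stable curves over finitely generated extensions of $k$ that define the
same point of $\Mbar_h$ become isomorphic over a common finitely
generated extension. Full monodromy is therefore a property of a point,
not necessarily closed, of $\cM_h$. For a family over a smooth variety
$E$, the image of $\pi_1(E)$ is Zariski dense precisely when the generic
point of $E$ maps to a point with full monodromy.

\begin{lemma}
\label{lem:standard}
Let $h\geq2$.
\begin{enumerate}
\item The generic point of $\cM_h$ has full monodromy.
\item If $X/K$ has full monodromy, then $J=\Jac(X_{\bar K})$ is simple
and $\End(J)=\Z$.
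\end{enumerate}
In particular, some algebraically closed extension of $k$ carries a
smooth curve of genus $h$ with simple Jacobian.
\end{lemma}

\begin{proof}
The symplectic level covers $\cM_h[\ell^r]$ are connected
\cite[Thm.~5.15]{DM}. Thus $\pi_1(\cM_h)$ surjects onto
$\Sp_{2h}(\Zl)$, and the smooth variety $\cM_h[\ell^2]$ has open
monodromy image. This proves (1).

Each endomorphism of $J$ is defined over a finite extension of $K$, over
which the monodromy is still full. It therefore acts on
$H^1(J)=H^1(X_{\bar K})$ as a scalar. The algebra $\End(J)\otimes\Ql$
acts faithfully \cite[\S19, Thm.~3]{Mumford}, so $\End(J)=\Z$.
Poincar\'e reducibility now shows that $J$ is simple.
\end{proof}

The last result that we quote is a special case of
\cite[Cor.~3.4.13]{Deligne}.

\begin{theorem}[Deligne]
\label{thm:deligne}
For a smooth proper family of curves over a smooth $k$-variety $U$, the
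action of $\pi_1(U)$ on $H^1$ of a geometric fiber is semisimple.
\end{theorem}

\section{Nodal degenerations along divisors}
\label{sec:degenerations}

A \emph{gluing family} consists of a stable curve $C/k$ of genus $g-1$,
a smooth $k$-variety $S$, and two morphisms $x,y$ from $S$ to the smooth
locus of $C$ that agree at no point. Identifying the corresponding
sections of $C\times S$ gives a stable curve of genus $g$ over $S$, and
hence a morphism $S\to\Mbar_g$. We call the family \emph{nondegenerate}
if
\[
 x^*-y^*\colon H^1(C)\longrightarrow H^1(S)
\]
is injective.

Fix a divisor $D\subset\cM_g$ and a relation \eqref{eq:class}. We will
find a nondegenerate gluing family in $\Dbar$, that is, one whose image
lies in $\Dbar$. There are two cases, according to whether $b_0$
vanishes.

\subsection{The case \texorpdfstring{$b_0\neq0$}{of nonzero b0}}

Here $\Dbar$ cuts out a curve on the surface of pairs of distinct points
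of any smooth curve of genus $g-1$.

\begin{lemma}
\label{lem:b-nonzero}
Suppose that $b_0\neq0$, and let $C/k$ be a smooth curve of genus $g-1$
with simple Jacobian. Then $\Dbar$ contains a nondegenerate gluing
family $(C,S,x,y)$.
\end{lemma}

\begin{proof}
Let $\Delta_C\subset C\times C$ be the diagonal and $T$ its complement.
Gluing defines a morphism $T\to\Mbar_g$ whose image misses $\Delta_i$
for $i\geq1$. By \eqref{eq:lambda} and \eqref{eq:delta}, the pullback of
$\cO(N\Dbar)$ is $b_0K_{C\times C}|_T$, where $K_{C\times C}$ is the
canonical class. If this bundle were trivial, then $b_0K_{C\times C}$
would be linearly equivalent to a multiple of $\Delta_C$. That is
impossible, since
\[
 K_{C\times C}^2=2(2g-4)^2>0,\qquad \Delta_C^2=4-2g<0.
\]
The canonical section of $\cO(N\Dbar)$ must therefore vanish somewhere
on $T$, and hence along an integral curve in $T$. Let $S$ be the smooth
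locus of that curve. The two projections $x,y\colon S\to C$ define a
gluing family in $\Dbar$, and they extend to the smooth completion
$\overline S$.

The difference map $T\to\Jac(C)$, $(q,r)\mapsto[q-r]$, has finite
fibers. Indeed, if distinct points $(q,r)$ and $(q',r')$ have the same
image, then $q+r'$ and $q'+r$ are distinct linearly equivalent divisors.
So $C$ is hyperelliptic, with involution $\iota$, and
$(q',r')=(\iota r,\iota q)$. It follows that $s\mapsto[x(s)-y(s)]$ is
not constant on $S$. The homomorphism
\[
 x_*-y_*\colon\Jac(\overline S)\longrightarrow\Jac(C)
\]
is thus nonzero, and it is surjective because $\Jac(C)$ is simple. The
induced map on $H^1$ is then injective. Under the Abel--Jacobi
identifications this map is $x^*-y^*\colon H^1(C)\to H^1(\overline S)$,
and $H^1(\overline S)$ injects into $H^1(S)$.
\end{proof}

\subsection{The case \texorpdfstring{$b_0=0$}{of vanishing b0}}

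Here $D$ is cut out by a section of a power of $\lambda$. We restrict
this section to genus $g-1$, as one does for modular forms with Siegel's
operator $\Phi$.

\begin{lemma}
\label{lem:b-zero}
If $b_0=0$, then $\Dbar$ contains a nondegenerate gluing family.
\end{lemma}

\begin{proof}
We first check that $b_i\geq0$ for $i\geq1$. Since
$\Delta_i\not\subset\Dbar$, there is a curve outside $\Dbar$ made of
smooth components of genera $i$ and $g-i$ meeting at one point. Let the
point of attachment move along the component of genus $g-i$. On this
complete family $\Dbar$ has nonnegative degree, while $\lambda$ and the
$\delta_j$ with $j\neq i$ have degree zero. By \eqref{eq:delta},
$\deg\delta_i=2-2(g-i)$, which is negative because $g-i\geq g/2>1$. Thus
$b_i\geq0$.

Consequently $a\lambda$ has a regular section $f$ on $\Mbar_g$ with
\begin{equation}
\label{eq:div-f}
 \operatorname{div}(f)=N\Dbar+\sum_{i\geq1}b_i\Delta_i.
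\end{equation}
Regular functions on $\Mbar_g$ are constant, so $a\neq0$. Consider the
gluing and forgetful morphisms
\[
 \Mbar_g\xleftarrow{\ \xi\ }\Mbar_{g-1,2}
 \xrightarrow{\ \pi\ }\Mbar_{g-1}.
\]
By \eqref{eq:lambda}, and because stabilization does not change the
Hodge bundle, we have $\xi^*\lambda\cong\pi^*\lambda$. The morphism
$\pi$ is a composite of two universal curves, so $\pi_*\cO=\cO$. Hence
$\xi^*f=\pi^*f_0$ for a section $f_0$ of $a\lambda$ on $\Mbar_{g-1}$.

By Lemma~\ref{lem:independent}, $f_0$ vanishes somewhere outside
$\Delta_0$. Every component of its zero locus has codimension at most
one. So $f_0$ vanishes at a curve $C/k$ that lies outside $\Delta_0$ and
has at most one node, and $f$ vanishes on every gluing family with this
curve $C$. We choose such a family as follows.

If $C$ is smooth, fix $q\in C(k)$ and put $S=C\setminus\{q\}$. Let $x$
be the inclusion and $y$ the constant map to $q$. Then $x^*-y^*$ is
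restriction to a dense open subset and is injective.

Otherwise $C=C_1\cup C_2$, with smooth components meeting at one point
$q$. Put $S=(C_1\setminus\{q\})\times(C_2\setminus\{q\})$, and let $x,y$
be the projections. For
$\alpha=(\alpha_1,\alpha_2)\in H^1(C)=H^1(C_1)\oplus H^1(C_2)$, the
restrictions of $x^*\alpha-y^*\alpha$ to a horizontal and a vertical
slice of $S$ are $\alpha_1|_{C_1\setminus\{q\}}$ and
$-\alpha_2|_{C_2\setminus\{q\}}$. Again $x^*-y^*$ is injective.

The glued curves are irreducible in the first case, and have two
components meeting twice in the second. Having no separating node, they
lie on no $\Delta_i$ with $i\geq1$. By \eqref{eq:div-f}, they lie in
$\Dbar$.
\end{proof}

\section{The monodromy of a gluing family}
\label{sec:gluing-monodromy}

We compute the Galois action on the cohomology of a gluing family, and
then transfer it to any divisor whose closure contains the family.

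\subsection{The action on the nodal curve}

Let $(C,S,x,y)$ be a gluing family, put $F=k(S)$, and let $X/F$ be the
glued curve at the generic point. Write
$\nu\colon C_{\bar F}\to X_{\bar F}$ for the gluing map. The cokernel of
$\Ql\to\nu_*\Ql$ is a skyscraper sheaf of rank one at the new node, and
$H^1(C_{\bar F})=H^1(C)$ by proper base change. We obtain an exact
sequence
\[
 0\longrightarrow\Ql v\longrightarrow H^1(X_{\bar F})
 \xrightarrow{\ \nu^*\ }H^1(C)\longrightarrow0.
\]
In particular, $H^1(X_{\bar F})$ has dimension $2g-1$. Regard classes in
$H^1(S)$ as continuous homomorphisms $G_F\to\pi_1(S)\to\Ql$. Each
$\sigma\in G_F$ then defines a linear form $\phi_\sigma$ on
$H^1(X_{\bar F})/\Ql v$ by
\[
 \phi_\sigma(z)=\bigl((x^*-y^*)\nu^*z\bigr)(\sigma).
\]
The following calculation is an elementary case of Kummer theory for
semiabelian varieties; compare \cite{Ribet}.

\begin{lemma}
\label{lem:kummer}
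For a suitable choice of the generator $v$, we have
\[
 \sigma z=z+\phi_\sigma(z)\,v
 \qquad\bigl(\sigma\in G_F,\ z\in H^1(X_{\bar F})\bigr).
\]
If the family is nondegenerate, then the $\phi_\sigma$ with $\sigma$ in
any given open subgroup of $G_F$ span the dual of
$H^1(X_{\bar F})/\Ql v$.
\end{lemma}

\begin{proof}
Put $\Lambda=\Z/\ell^r\Z$. A $\Lambda$-torsor on $X_{\bar F}$ amounts to
a $\Lambda$-torsor on $C_{\bar F}$ together with an isomorphism between
its fibers at $x$ and $y$. The torsor on $C_{\bar F}$ comes from a
torsor $\tau$ on $C$. Since $C$ is connected, its automorphisms are
translations by elements of $\Lambda$, and these leave the gluing
isomorphism unchanged. The classes in $H^1_{\et}(X_{\bar F},\Lambda)$
above $[\tau]$ therefore form the $G_F$-set
\[
 \Isom(y^*\tau,x^*\tau)(\bar F),
\]
on which $\ker\nu^*\cong\Lambda$ acts by translation. This is the
geometric generic fiber of the $\Lambda$-torsor on $S$ with class
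$x^*[\tau]-y^*[\tau]$. So $\sigma$ translates it by the value of that
class at $\sigma$, up to a conventional sign that we absorb into $v$.
Passing to the limit over $r$ and inverting $\ell$ gives the formula.

Suppose that $\phi_\sigma(z)=0$ for all $\sigma$ in an open subgroup.
Then the homomorphism $(x^*-y^*)\nu^*z$ has finite image in $\Ql$, so it
is zero. If the family is nondegenerate, it follows that $\nu^*z=0$,
that is, $z\in\Ql v$.
\end{proof}

\subsection{Passage to the generic curve of the divisor}

\begin{proposition}
\label{prop:specialization}
Let $D\subset\cM_g$ be a divisor whose closure contains a nondegenerate
gluing family. Then the generic point of $D$ is represented by a curve
$\cX_K$, over a field $K$ finitely generated over $k$, such that the
image $\Gamma$ of $G_K$ on $V=H^1(\cX_{\bar K})$ has the following
properties.
\begin{enumerate}
\item[(a)] The action of $\Gamma$ on $V$ is semisimple.
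\item[(b)] There are a hyperplane $P\subset V$, a nonzero $v\in P$,
linear forms $\phi_j$ spanning $(P/\Ql v)^\vee$, and elements
$\gamma_j\in\Gamma$ such that $\gamma_jz=z+\phi_j(z)v$ for all $z\in P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X/F$ be the generic curve of the gluing family. Take an affine
\'etale chart of $\Dbar$ around the point defined by $X$, and let $B$ be
a component of its normalization containing a point $t$ over that point.
Then $B$ is a normal variety dominating $\Dbar$, and it carries a stable
curve $\cX\to B$. Put $K=k(B)$. Theorem~\ref{thm:deligne}, applied over
a dense open subset where both $B$ and the family are smooth, gives (a).

Let $R^{\mathrm h}\subset R^{\mathrm{sh}}$ be the henselization and the
strict henselization of $\cO_{B,t}$. Since $B$ is normal, these are
domains. Their fraction fields $K^{\mathrm h}\subset K^{\mathrm{sh}}$
are separable algebraic over $K$, and
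$\Gal(K^{\mathrm{sh}}/K^{\mathrm h})=G_{\kappa(t)}$. Thus the
decomposition group $G_{K^{\mathrm h}}\subset G_K$ surjects onto
$G_{\kappa(t)}$. Proper base change gives a
$G_{K^{\mathrm h}}$-equivariant map
\[
 H^1(\cX_{\bar t})\cong H^1(\cX_{R^{\mathrm{sh}}})
 \longrightarrow H^1(\cX_{\bar K})=V.
\]
It is injective, because it is induced by the specialization map
$\pi_1(\cX_{\bar K})\to\pi_1(\cX_{\bar t})$, which is surjective for any
proper flat family with geometrically reduced and connected fibers
\cite[Exp.~X, Cor.~2.4]{SGA1}. Let $P\subset V$ be its image.

The curves $\cX_t$ and $X$ define the same point of $\Mbar_g$, so they
become isomorphic over a finitely generated common extension $L$ of
$\kappa(t)$ and $F$. This identifies $P$ with $H^1(X_{\bar F})$ as a
$G_L$-module, and shows that $P$ is a hyperplane. For $\sigma\in G_L$,
lift the image of $\sigma$ in $G_{\kappa(t)}$ to the decomposition
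group. The lift gives an element of $\Gamma$ that acts on $P$ as
$\sigma$ does. Since $G_L$ has open image in $G_F$,
Lemma~\ref{lem:kummer} gives (b).
\end{proof}

\section{Proof of the monodromy theorem}
\label{sec:proof}

It remains to show that properties (a) and (b) force Zariski density,
and to assemble the preceding results.

\subsection{A Heisenberg subgroup}

The next lemma is an instance of a familiar principle: in characteristic
zero, no proper reductive subgroup of a simple group contains the
unipotent radical of a proper parabolic subgroup. We prove the case that
we need directly.

\begin{lemma}
\label{lem:group}
Let $V$ be a symplectic $\Ql$-vector space of dimension at least four.
A subgroup $\Gamma\subset\Sp(V)$ with properties \textup{(a)} and
\textup{(b)} of Proposition~\ref{prop:specialization} is Zariski dense.
\end{lemma}

\begin{proof}
Let $G$ be the group of $\Ql$-points of the Zariski closure of $\Gamma$.
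It has the same invariant subspaces as $\Gamma$. The $\gamma_j$ are
unipotent on $P$ and preserve the line $P^\perp\subset P$, so they fix
this line pointwise. Their common fixed space in $P$ is $\Ql v$. Hence
$P=v^\perp$.

\smallskip
\noindent\emph{Step 1: $G$ contains a Heisenberg group.}
For $a\in P$, define $u_a\in\Sp(V)$ by
\[
 u_a(z)=z+\langle z,v\rangle a+\langle z,a\rangle v.
\]
The $u_{cv}$ with $c\in\Ql$ are the transvections along $v$, that is,
the symplectic automorphisms fixing $P$ pointwise. Direct calculation
gives
\begin{equation}
\label{eq:heisenberg}
 u_au_b=u_{a+b+\frac12\langle b,a\rangle v},\qquad
 u_au_bu_a^{-1}u_b^{-1}=u_{\langle b,a\rangle v}.
\end{equation}
Put $A=\{a\in P:u_a\in G\}$. Choose $a_j\in P$ with
$\phi_j=\langle\,\cdot\,,a_j\rangle|_P$. Then $u_{a_j}^{-1}\gamma_j$
fixes $P$ pointwise, so $\gamma_j=u_{a_j+c_jv}$ for some $c_j$. By (b),
the image of $A$ spans $P/\Ql v$. Since $u_a^r=u_{ra}$ for $r\in\Z$ and
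$G$ is Zariski closed, $A$ is stable under multiplication by $\Ql$. The
symplectic space $P/\Ql v$ is nonzero, so $\langle b,a\rangle\neq0$ for
some $a,b\in A$. The second formula in \eqref{eq:heisenberg} now gives
$\Ql v\subset A$, and the first then shows that $A$ is closed under
addition. Thus $A=P$.

\smallskip
\noindent\emph{Step 2: $V$ is irreducible.}
If $z\notin P$, then $u_v(z)-z=2\langle z,v\rangle v$ is a nonzero
multiple of $v$. If $z\in P\setminus\Ql v$, the same is true of
$u_a(z)-z=\langle z,a\rangle v$ for a suitable $a\in P$. So every
nonzero $G$-stable subspace contains $v$. By (a), $V$ is irreducible. In
particular, the orbit $Gv$ is not contained in $P$.

\smallskip
\noindent\emph{Step 3: $G$ contains every transvection.}
Let $Z$ be the set of $w\in V$ such that $G$ contains the transvections
$z\mapsto z+c\langle z,w\rangle w$ for all $c\in\Ql$. This set is
Zariski closed, is stable under $G$ and under scalars, and contains $v$.
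By Step~2 it contains a vector $w$ with $\langle w,v\rangle=1$. It
therefore contains
\[
 u_a(w)=w+a+\langle w,a\rangle v\qquad(a\in P).
\]
The map $a\mapsto a+\langle w,a\rangle v$ is an automorphism of $P$,
since it doubles $v$ and is the identity modulo $v$. Thus
$Z\supset w+P$. Scaling gives $Z\supset V\setminus P$, and taking the
closure gives $Z=V$. Transvections generate the symplectic group, so
$\Gamma$ is Zariski dense.
\end{proof}

\subsection{Families dominating a divisor}

\begin{theorem}[Symplectic monodromy]
\label{thm:main}
Let $\cM$ be $\cM_{g,n}$, $\cM_{g,n}[m]$, or a connected finite \'etale
cover of $\cM_{g,n}[m]$, where $g\geq3$, $n\geq0$, and $m\geq3$ is prime
to $p$. Suppose that a smooth $k$-variety $E$ maps dominantly to a
divisor in $\cM$, and let $X_{\bar e}$ be the curve over a geometric
point $\bar e$ of $E$. Then, for every prime $\ell\neq p$, the group
$\pi_1(E,\bar e)$ has Zariski dense image in
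$\Sp\bigl(H^1_{\et}(X_{\bar e},\Ql(1))\bigr)$.
\end{theorem}

\begin{proof}
The hypotheses persist over any algebraically closed extension $k'$ of
$k$, and the monodromy representation of $E_{k'}$ factors through that
of $E$. We may therefore enlarge $k$. By Lemma~\ref{lem:standard}, we
may assume that there is a smooth curve of genus $g-1$ over $k$ with
simple Jacobian.

We pass to unpointed curves as in \cite[Lem.~3.10]{Hain} and
\cite[\S2.5]{LW}. The morphism $\cM\to\cM_g$ is flat, so the generic
point of $E$ maps to a point $\eta\in\cM_g$ of codimension at most one.
By Subsection~\ref{subsec:points}, it suffices to prove that $\eta$ has
full monodromy. In codimension zero this is
Lemma~\ref{lem:standard}(1). Otherwise $\eta$ is the generic point of a
divisor $D\subset\cM_g$. By Lemma~\ref{lem:b-nonzero} or
Lemma~\ref{lem:b-zero}, the closure $\Dbar$ contains a nondegenerate
gluing family. Proposition~\ref{prop:specialization} and
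Lemma~\ref{lem:group} then show that $\eta$ has full monodromy.
\end{proof}

\begin{corollary}[Geometric simplicity]
\label{cor:simple}
For $g\geq3$, the geometric generic Jacobian of a divisor
$D\subset\cM_g$ is simple, and its endomorphism ring is $\Z$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to a smooth variety $E$ \'etale over $D$,
and then apply Lemma~\ref{lem:standard}(2) to the curve over $k(E)$.
\end{proof}

\end{document}
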